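\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\pa}{\partial}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Normalized solutions of repulsive systems]{Normalized solutions of repulsive Schr\"odinger systems: the exact range of exponents and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive radial solutions of
\[
\begin{cases}
-\Delta u_1+\lambda_1u_1=\mu_1u_1^{p_1-1}+\beta u_1u_2^2 & \text{in $\R^N$}\\
-\Delta u_2+\lambda_2u_2=\mu_2u_2^{p_2-1}+\beta u_1^2u_2 & \text{in $\R^N$}\\
\int_{\R^N}u_1^2=a_1^2\quad\text{and}\quad\int_{\R^N}u_2^2=a_2^2,
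\end{cases}
\]
where $N\ge2$, $2<p_i<2^*$ and $\mu_i>0$. For $N=3$ and $p_1=p_2=4$, Bartsch and Soave found a solution for all masses and all $\beta<0$. We prove that this statement holds if and only if neither exponent equals $2+4/N$ and, when $N\ge5$, both lie on the same side of $2+4/N$. For $N\le4$ the existence result holds for any number of equations. If $2+4/N<p_1,p_2<\min\{4,2^*\}$, there are infinitely many positive radial solutions for all masses and all $\beta<0$.
\end{abstract}

\maketitle

\section{Introduction}

Two self-focusing waves which interact through their densities are described by the system
\[
-\iota\pa_t\Phi_i=\Delta\Phi_i+\mu_i|\Phi_i|^{p_i-2}\Phi_i+\beta|\Phi_j|^2\Phi_i\quad\text{in $\R\times\R^N$},\qquad\{i,j\}=\{1,2\}.
\]
The cubic case $p_1=p_2=4$ is the standard model for binary condensates and for incoherent optical beams, and $\beta<0$ means that the waves repel each other. The masses $\|\Phi_i\|_2^2$ are conserved, so it is natural to prescribe them. The ansatz $\Phi_i=e^{\iota\lambda_it}u_i(x)$ then leads to
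\begin{equation}\label{P}
\begin{cases}
-\Delta u_1+\lambda_1u_1=\mu_1u_1^{p_1-1}+\beta u_1u_2^2 & \text{in $\R^N$}\\
-\Delta u_2+\lambda_2u_2=\mu_2u_2^{p_2-1}+\beta u_1^2u_2 & \text{in $\R^N$}\\
\int_{\R^N}u_1^2=a_1^2,\quad\int_{\R^N}u_2^2=a_2^2,
\end{cases}
\end{equation}
where the frequencies $\lambda_i\in\R$ are unknown. We always assume $N\ge2$, $\mu_i>0$ and $2<p_i<2^*$, where $2^*=2N/(N-2)$, or $2^*=\infty$ if $N=2$. A \emph{positive radial solution} is one whose components are positive, radial, and belong to $H^1(\R^N)\cap\mathcal C^2(\R^N)$. The $L^2$-critical exponent is denoted by
\[
\bar p:=2+4/N.
\]

The attractive case $\beta>0$ has been studied for many exponents, see \cite{BJ,BJS,BZZ,JZZ}. Less is known for $\beta<0$. Bartsch and Soave \cite[Theorem 1.1]{BS} proved that for $N=3$ and $p_1=p_2=4$ there is a positive radial solution for all $a_1,a_2>0$ and all $\beta<0$ (their $\lambda_i$ have the opposite sign). Another proof is in \cite{IT}. For the same system, infinitely many positive radial solutions were found in \cite{BS2} when $a_1=a_2$, $\mu_1=\mu_2$ and $\beta\le-\mu_1$, while ground states do not exist \cite{MS}. Clapp and Szulkin \cite{CS} treated any number of competing equations for $N=2,3$, with a common power and with couplings of degree strictly between $1+4/(N-1)$ and the degree of the self-interaction. Concentrating solutions in the presence of potentials are constructed in \cite{GLS}.

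A recurring obstacle is that mass can escape to infinity when a frequency vanishes. This is usually excluded by a Liouville theorem for positive supersolutions in $L^2$, see \cite{Ik,BS,CS}, and such theorems are false for $N\ge5$. Our main result determines all the exponents and dimensions for which the existence theorem of \cite{BS} holds.

\begin{theorem}\label{thm: main}
Let $N\ge2$, $2<p_1,p_2<2^*$ and $\mu_1,\mu_2>0$. The following are equivalent:
\begin{itemize}
\item[($i$)] problem \eqref{P} has a positive radial solution for all $a_1,a_2>0$ and all $\beta<0$;
\item[($ii$)] either $N\le4$ and $p_1,p_2\ne\bar p$, or $N\ge5$ and $(p_1-\bar p)(p_2-\bar p)>0$.
\end{itemize}
\end{theorem}

This follows from three more precise statements. The first concerns any number of equations:
\begin{equation}\label{Pk}
-\Delta u_i+\lambda_iu_i=\mu_iu_i^{p_i-1}+\sum_{j\ne i}\beta_{ij}u_j^2u_i\quad\text{in $\R^N$},\qquad\int_{\R^N}u_i^2=a_i^2,\qquad 1\le i\le k.
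\end{equation}

\begin{theorem}\label{thm: low}
Let $a_i,\mu_i>0$, $\beta_{ij}=\beta_{ji}\le0$ and $p_i\in(2,2^*)\setminus\{\bar p\}$. If $2\le N\le4$, then \eqref{Pk} has a positive radial solution, with all $\lambda_i>0$. If $N\ge5$ and all $p_i<\bar p$, it has a positive radial solution, with all $\lambda_i\ge0$.
\end{theorem}

The second covers all pairs of $L^2$-supercritical exponents when $N\ge4$, since then $2^*\le4$. Unlike \cite{BS2}, it needs neither symmetric data nor strong repulsion.

\begin{theorem}\label{thm: many}
Let $N\ge3$, $\bar p<p_1,p_2<\min\{4,2^*\}$, $a_i,\mu_i>0$ and $\beta<0$. Then \eqref{P} has infinitely many positive radial solutions with $\lambda_1,\lambda_2>0$. Along a sequence of them one frequency tends to $+\infty$, and the other stays in a compact subset of $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm: non}
Let $N\ge5$, $2<p_2<\bar p<p_1<2^*$ and $\mu_1,\mu_2>0$. There exist $a_1,a_2>0$ and $\beta<0$ such that \eqref{P} has no positive radial solution.
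\end{theorem}

For general exponents the Pohozaev identity does not bound the gradient in terms of the energy, as it does in \cite{BS}. To prove Theorem \ref{thm: low} we penalize the constraints, an idea used in \cite{BES}, and we obtain compactness from a bound on the Morse index. Such a use of the index goes back to \cite{BL}; for normalized solutions see \cite{PV,BCJS,CJ,MS}.

Theorem \ref{thm: many} is proved by shooting with four parameters. The solutions have many alternating layers near the origin, surrounded by one bump of the second component. The layers carry almost all the mass of the first component, and the outer bump completes the mass of the second. The main estimate, Lemma \ref{lem: key}, shows that the components separate at large amplitude although $\beta$ is fixed. Layered radial solutions with fixed frequencies and strong repulsion appear in \cite{WW,TV}. Our count of the layers plays the role of the count of zeros in scalar shooting \cite{MTW}.

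\begin{remark}
Theorem \ref{thm: non} says nothing about nonradial solutions. We do not treat $N=1$. For $k\ge3$ and $N\ge5$ we prove existence only when all exponents are $L^2$-subcritical.
\end{remark}

\paragraph{\textbf{Organization of the paper}} Theorems \ref{thm: low} and \ref{thm: many} are proved in Sections \ref{sec: low} and \ref{sec: many}. Section \ref{sec: non} contains the proofs of Theorems \ref{thm: non} and \ref{thm: main}.

\medskip

\paragraph{\textbf{Notation}} We write $\mf u=(u_1,\dots,u_k)$ and $t^\pm=\max\{\pm t,0\}$. Radial functions are identified with functions of $r=|x|$, and $B_r$ is the ball of radius $r$ about $0$. Integrals without a differential are taken with respect to Lebesgue measure in $\R^N$. The positive constants $c,C$ may change at each occurrence.

\section{Existence by penalization and Morse index estimates}\label{sec: low}

In this section we prove Theorem \ref{thm: low}. We solve an approximate problem in $B_n$ and then let $n\to\infty$. Put
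\[
S^+=\{i:p_i>\bar p\},\quad S^-=\{i:p_i<\bar p\},\quad F_i(t)=\frac{\mu_i}{p_i}(t^+)^{p_i},\quad I_i(w)=\int\frac12|\nabla w|^2-F_i(w).
\]
We use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|w\|_p^p\le C\|\nabla w\|_2^{N(p-2)/2}\|w\|_2^{p-N(p-2)/2}.
\end{equation}

\subsection{The approximate problem}
Let $\chi_n(t)=t/(1+t/n)$ and
\[
W_n(\mf u)=\frac14\sum_{i\ne j}|\beta_{ij}|\chi_n(u_i^2)\chi_n(u_j^2),\qquad J_n(\mf u)=\sum_iI_i(u_i)+\int W_n(\mf u).
\]
Then $\pa_iW_n=V_iu_i$ with $0\le V_i\le C|\mf u|^2$, and $\pa_{ii}W_n\le V_i$ since $\chi_n$ is concave. For fixed $n$, the functions $V_iu_i^2$ and $D^2W_n$ are bounded. We call an open annulus $A\subset B_n$ \emph{stable for $u_i$} if
\begin{equation}\label{stable}
(p_i-2)\mu_i\int u_i^{p_i}\zeta^2\le\int u_i^2|\nabla\zeta|^2\qquad\text{for all radial }\zeta\in\mathcal C_c^\infty(A).
\end{equation}

\begin{proposition}\label{prop: approx}
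For every large $n$ there is a radial solution of
\begin{equation}\label{approx}
-\Delta u_i+(\lambda_i+V_i)u_i=\mu_iu_i^{p_i-1},\quad u_i>0\ \text{ in $B_n$},\qquad u_i=0\ \text{ on $\pa B_n$},
\end{equation}
such that:
\begin{itemize}
\item[($i$)] $J_n(\mf u)\le C$, with $C$ independent of $n$;
\item[($ii$)] if $i\in S^-$, then $|\|u_i\|_2^2-a_i^2|\le1/n$;
\item[($iii$)] if $i\in S^+$, then $\lambda_i\ge0$; moreover $\|u_i\|_2^2\ge a_i^2$ if $\lambda_i>0$, and $\|u_i\|_2^2\le a_i^2+1/n$ if $\lambda_i<n$;
\item[($iv$)] for each $i$, among any $k+2$ disjoint annuli at least one is stable for $u_i$.
\end{itemize}
\end{proposition}

We use the following theorem of Lazer and Solimini \cite{LS}, see also \cite[Chapter 10]{Gh}. Let $\Psi$ be a $\mathcal C^2$ functional on a Hilbert space $X$, let $Q=[0,1]^d$ and $g_0\in\mathcal C(Q,X)$, and suppose that
\[
c_*:=\inf\big\{\max_Q\Psi\circ g:\ g\in\mathcal C(Q,X),\ g=g_0\text{ on }\pa Q\big\}>\max_{\pa Q}\Psi\circ g_0.
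\]
Suppose also that, at levels near $c_*$, the Palais-Smale condition holds and the Hessian is Fredholm at critical points. Then there is a critical point at level $c_*$ with Morse index at most $d$.

\begin{proof}[Proof of Proposition \ref{prop: approx}]
We work in $X=H^1_{0,\mathrm{rad}}(B_n)^k$. For $i\in S^+$ let $m_i=\|u_i\|_2^2$, and let $h_i$ be a smooth convex function with $h_i=0$ on $[0,a_i^2]$ and $h_i'=n/2$ on $[a_i^2+1/n,\infty)$. For $i\in S^-$ let
\[
m_i=\int\Theta(u_i),\qquad h_i(m)=T(m-a_i^2)^{2L},
\]
where $\Theta(0)=\Theta'(0)=0$ and $\Theta''(t)=2\min\{t^+/\eps,1\}$. Here $T\ge1$ is large depending on $n$, and $\eps$ is small depending on $n$ and $T$; in particular $\|u_i^+\|_2^2\le2m_i+1$. The integer $L$ is chosen by \eqref{GN} so that $I_i(w)\ge\frac14\|\nabla w\|_2^2-C(1+\|w^+\|_2^2)^L$ for $i\in S^-$. Hence, for some $C_0$ independent of $n,T,\eps$,
\begin{equation}\label{C0}
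C_0+\sum_{S^-}\big(I_i(u_i)+h_i(m_i)\big)\ge1+\sum_{S^-}\Big(\frac14\|\nabla u_i\|_2^2+\frac12h_i(m_i)\Big).
\end{equation}
The functional $\Phi=C_0+J_n+\sum_ih_i(m_i)$ is $\mathcal C^2$, and its gradient is a compact perturbation of the identity. With $\vartheta=\min_ip_i>2$,
\begin{equation}\label{AR}
\Phi(\mf u)-\frac1\vartheta\sum_{S^+}\pa_i\Phi(\mf u)[u_i]\ge c\|\nabla\mf u\|_2^2+\frac12\sum_{S^-}h_i(m_i)-C_n,
\end{equation}
where $C_n$ does not depend on $T,\eps$. So $\Phi$ satisfies the Palais-Smale condition.

Take radial test functions $\phi_i\ge0$ with $\|\phi_i\|_2=a_i$, supported in disjoint annuli. For $i\in S^+$ replace $\phi_i$ by $\sigma^{N/2}\phi_i(\sigma\,\cdot)$. As $\sigma\to\infty$, we have $\sigma^{-2}I_i(\phi_i)\to-\infty$ and $\sigma^{-2}\max_{t\ge0}I_i(t\phi_i)\to0$ for these $i$. Let $Q=[0,1]^{S^+}$, and let $g_0(t)$ have components $t_i\phi_i$ for $i\in S^+$ and $\phi_i$ for $i\in S^-$. We can fix $\sigma$, independent of $n$, so that the supports are disjoint and $\Phi(g_0(t))<0$ whenever some $t_i=1$. Also $\Phi\circ g_0\le C$ independently of $n,T,\eps$.

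If $S^+=\emptyset$, we minimize $\Phi$. Otherwise write $K_i=\|\nabla u_i\|_2^2$, and choose $\rho=\rho(n)>0$ such that $\mu_i\|u_i\|_{p_i}^{p_i}\le K_i/2$ when $K_i\le2\rho$. Let $\xi$ be smooth and nondecreasing, with $\xi(t)=t$ for $t\le1/2$ and $\xi(t)=1$ for $t\ge2$, and put
\[
\Psi=\Phi\prod_{i\in S^+}\xi(K_i/\rho).
\]
Then $\Psi\circ g_0\le0$ on $\pa Q$. By the Poincar\'e-Miranda theorem, every competitor $g$ meets the set where $K_i=2\rho$ for all $i\in S^+$. There $\Psi=\Phi\ge1$ by \eqref{C0}. Thus $1\le c_*\le C$.

Suppose that $\Psi(\mf u)\ge1/2$ and $K_j=\min_{S^+}K_i\le2\rho$. Since $\pa_j\Phi[u_j]\ge K_j/2$,
\[
\pa_j\Psi[u_j]\ge\frac{K_j}2\prod_{S^+}\xi(K_i/\rho)+2\Psi\,\frac{K_j\,\xi'(K_j/\rho)}{\rho\,\xi(K_j/\rho)}\ge\min\{1,2^{-k-2}\rho\};
\]
use the second term if $K_j\le\rho/2$, and the first otherwise. So Palais-Smale sequences for $\Psi$ at levels near $c_*$ eventually lie in the open set $\{\min_{S^+}K_i>2\rho\}$, where $\Psi=\Phi$. The theorem above applies.

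In both cases we obtain a critical point of $\Phi$ with $\Phi\le C$ and Morse index at most $k$. Put $\lambda_i=2h_i'(m_i)$. Testing with $u_i^-$ gives $u_i\ge0$. By \eqref{AR}, the critical points are bounded independently of $\eps$, and $|m_i-a_i^2|\le1/n$ for $i\in S^-$ if $T$ is large. Along a sequence $\eps\to0$ they converge strongly. No component of the limit vanishes, so the limit solves \eqref{approx} and satisfies ($i$)--($iii$).

Finally, $\pa_{ii}\Phi$ differs by a form of rank one from
\[
\psi\mapsto\int|\nabla\psi|^2+\big(\tfrac12\lambda_i\Theta''(u_i)+\pa_{ii}W_n-F_i''(u_i)\big)\psi^2,
\]
where $\Theta''$ is replaced by $2$ if $i\in S^+$. This form therefore has index at most $k+1$. The same holds in the limit, where $\Theta''(u_i)$ becomes $2$ because $u_i>0$. By \eqref{approx}, the value of the limit form at $\zeta u_i$ is at most $\int u_i^2|\nabla\zeta|^2-(p_i-2)\mu_i\int u_i^{p_i}\zeta^2$. This gives ($iv$).
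\end{proof}

\subsection{Convergence of the approximate solutions}
We extend these solutions by zero and omit the index $n$.

\begin{lemma}\label{lem: bounds}
For large $n$ we have $-Cn^{-2}\le\lambda_i\le C$, $\|\mf u\|_{H^1}\le C$ and $|\mf u(r)|^2\le Cr^{-N}$.
\end{lemma}

\begin{proof}
The function $E=\frac12|\mf u'|^2+\sum_i(F_i(u_i)-\frac12\lambda_iu_i^2)-W_n(\mf u)$ satisfies $E'=-(N-1)|\mf u'|^2/r$ and $E(n)\ge0$. So it is nonincreasing and nonnegative, and
\begin{equation}\label{osc}
\operatorname{osc}_{[r,2r]}u_i\le CrE(r)^{1/2}.
\end{equation}
For $r\le n$, divide $\{r/2<|x|<r\}$ into $k(k+1)+1$ annuli of equal width. One of them is stable for all components; let $A_r$ be its middle half. Taking in \eqref{stable} a high power of a cutoff function and using H\"older's inequality, we get
\begin{equation}\label{avg}
r^{-N}\int_{A_r}u_i^2\le Cr^{-4/(p_i-2)}.
\end{equation}
Let $\zeta$ be a cutoff function supported in $A_r$ and equal to $1$ on its middle half. By \eqref{approx} and \eqref{stable},
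\[
\int|\nabla(\zeta u_i)|^2+u_i^{p_i}\zeta^2\le C\int u_i^2\big(|\nabla\zeta|^2+\lambda_i^-\zeta^2\big).
\]
Also $\int|\nabla\zeta|^2+(\lambda_i+V_i)\zeta^2\ge0$, because $u_i$ is a positive supersolution of $-\Delta+\lambda_i+V_i$. Hence
\begin{equation}\label{Ebound}
E(r)\le C\sum_i(r^{-2}+\lambda_i^-)r^{-N}\int_{A_r}u_i^2,\qquad\lambda_i^-\le Cr^{-2}+Cr^{-N}\int_{A_r}|\mf u|^2.
\end{equation}
The choice $r=1$ gives $\lambda_i^-\le C$. For $i\in S^-$, testing \eqref{approx} with $u_i$ and using \eqref{GN}, we bound $\lambda_i$ and $\|u_i\|_{H^1}$. Since $-\Delta u_i\le Cu_i+\mu_iu_i^{p_i-1}$, also $\|u_i\|_\infty\le C$.

Fix $\sigma\in(0,N)$ with $\sigma\ge4/(p_i-2)$ for all $i\in S^+$. By \eqref{avg}, \eqref{Ebound} and the bounds for $S^-$, we have $r^2E(r)\le C(1+r^{-\sigma})$. Then \eqref{osc} gives $|\mf u(r)|^2\le C(1+r^{-\sigma})$. Suppose that $\lambda_i\to\infty$ along a subsequence, for some $i\in S^+$. Test \eqref{approx} with $\zeta^2u_i$, where $\zeta=0$ in $B_{\delta/2}$ and $\zeta=1$ outside $B_\delta$. This gives $(\lambda_i-C_\delta)\int\zeta^2u_i^2\le C_\delta$. Since $\int_{B_\delta}u_i^2\le C\delta^{N-\sigma}$, we obtain $\|u_i\|_2\to0$, against Proposition \ref{prop: approx}($iii$).

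So all frequencies are bounded, and therefore all masses are bounded. Now \eqref{Ebound} with $r=n$ gives $\lambda_i^-\le Cn^{-2}$, and then $E(r)\le Cr^{-N-2}$ for all $r\le n$. The pointwise bound follows from \eqref{osc}. Integrating $(r^NE)'$ over $(0,n)$, we find
\[
\frac1N\|\nabla\mf u\|_2^2=J_n(\mf u)+\frac12\sum_i\lambda_i\|u_i\|_2^2+|B_n|E(n)\le C.\qedhere
\]
\end{proof}

The next lemma is a radial variant of the Liouville theorems in \cite{Ik,BS}.

\begin{lemma}\label{lem: liouville}
Let $2\le N\le4$, and let $V\ge0$ be radial, continuous and integrable on $\R^N$. No positive radial $w\in\mathcal C^2\cap L^2(\R^N)$ satisfies $-\Delta w+Vw\ge0$.
\end{lemma}

\begin{proof}
Let $y=-rw'/w$, $e(r)=\int_r^\infty sV\,ds=o(r^{2-N})$ and $z=y-e$. Then $rz'\ge y(y-N+2)\ge z(z-N+2)$ wherever $z>N-2$. Since $z$ does not blow up, $y\le N-2+e$ everywhere. For large $r$ this gives $w\ge cr^{2-N}$ if $N=3,4$, and $w\ge cr^{-1/2}$ if $N=2$. So $w\notin L^2$.
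\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: low}]
By Lemma \ref{lem: bounds} and subsolution estimates, $\mf u$ is bounded in $H^1\cap L^\infty$. Along a subsequence $\lambda_i\to\bar\lambda_i\ge0$, and $u_i\to\bar u_i$ weakly in $H^1$, strongly in $L^{p_i}$ and locally uniformly. The limit solves the equations in \eqref{Pk}. It remains to check the masses. Positivity then follows from the maximum principle, and $\bar\lambda_i>0$ for $N\le4$ from Lemma \ref{lem: liouville}.

Let $i\in S^-$ and $\delta\in(0,1)$, and put $r_l=(1+\delta)^l$. Among the indices $l$ with $r_l<n$, all but at most $3k+6$ are such that $\{r_{l-1}<|x|<r_{l+2}\}$ lies in $B_n$ and is stable for $u_i$. For these, as in \eqref{avg}, the mass of $u_i$ in $\{r_l<|x|<r_{l+1}\}$ is at most $C_\delta r_l^{N-4/(p_i-2)}$. For the others it is at most $C\delta$, by the pointwise bound. Thus
\[
\int_{|x|>R}u_i^2\le C\delta+C_\delta R^{N-4/(p_i-2)}.
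\]
The exponent is negative, so $\|\bar u_i\|_2=a_i$.

Let $i\in S^+$, so that $N\le4$. We have
\begin{equation}\label{nehari}
\|\nabla u_i\|_2^2+\lambda_i\|u_i\|_2^2+\int V_iu_i^2=\mu_i\|u_i\|_{p_i}^{p_i}.
\end{equation}
With \eqref{GN} this gives $\|u_i\|_{p_i}\ge c$. Hence $\bar u_i>0$, and $\bar\lambda_i>0$ by Lemma \ref{lem: liouville}. So $\|u_i\|_2\to a_i$ by Proposition \ref{prop: approx}($iii$). The limit also satisfies \eqref{nehari}. The right hand side converges and each term on the left is lower semicontinuous, so $\|\bar u_i\|_2=a_i$.
\end{proof}

\section{Infinitely many solutions in the $L^2$-supercritical case}\label{sec: many}

In this section we prove Theorem \ref{thm: many}. Multiplying $\mf u$ by $|\beta|^{1/2}$, we may assume $\beta=-1$. We label the components so that
\begin{equation}\label{label}
p:=p_1\le q:=p_2,\qquad\text{and}\qquad\mu_1^{3/p}a_1^2\le\mu_2^{3/p}a_2^2\quad\text{if }p=q.
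\end{equation}
Throughout, $\{i,j\}=\{1,2\}$, $f_i(t)=\mu_i|t|^{p_i-2}$ and $\ell_i=f_i^{-1/2}$. We study
\begin{equation}\label{ode}
u_i''+\frac{N-1}ru_i'=\big(\lambda_i+u_j^2-f_i(u_i)\big)u_i,\qquad u_i'(0)=0.
\end{equation}
For nonnegative solutions put
\[
E_i=\tfrac12(u_i')^2-\tfrac12\lambda_iu_i^2+F_i(u_i),\qquad E=E_1+E_2-\tfrac12u_1^2u_2^2,
\]
so that $E'=-(N-1)|\mf u'|^2/r$.

We always take $\lambda_1\ge\Lambda$ and $\lambda_2\in[\nu_0,\nu_1]$. The numbers $0<\nu_0<\nu_1$ are fixed and will be specified at the end. All statements hold for $\Lambda$ large. Constants may depend on $\nu_0,\nu_1$, but not on $\Lambda$ or on the solution, and $o(1)$ refers to $\lambda_1\to\infty$. Fix $\eta>0$ and $\theta\in(0,1)$ with
\begin{equation}\label{eta}
q<4-4\eta,\qquad\frac2{p-2}<N\Big(\frac12-\eta\Big),\qquad f_2(4\theta)\le\nu_0,
\end{equation}
and put $r_0=\lambda_1^{\eta-1/2}$ and $\mathcal H=\lambda_1^{p/(p-2)}$.

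A \emph{peak} of $u_i$ is a point $r\ge0$ where $u_i'=0$ and $f_i(u_i)\ge\lambda_i$. Its height is at least $4\theta$. Every other critical point with $u_i>0$ is a strict local minimum. So on an interval without peaks, $u_i$ is first nonincreasing and then nondecreasing. We also use the standard comparison estimate (see e.g.\ \cite{CTV})
\begin{equation}\label{decay}
0\le w\le K,\ \ \Delta w\ge\omega^2w\ \text{ in }\{|x-x_0|<d\}\quad\Longrightarrow\quad w(x_0)\le CKe^{-c\omega d}.
\end{equation}
For a radial subharmonic function, $r^{N-1}w'$ is nondecreasing. This turns bounds on $w$ into interior bounds on $w'$.

\subsection{Separation of the components}
A \emph{barrier of $u_i$ with parameter $\gamma$} is a compact interval $J\subset[0,\infty)$ of length $\gamma^{\eta-1}$ on which both components are nonnegative and
\[
u_i\ge1/\gamma,\qquad\lambda_j+u_i^2\ge\gamma^2.
\]
In the next two lemmas $\gamma_0$ is a large constant.

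\begin{lemma}\label{lem: find}
Let $u_i(s)=A$ and $\gamma=(\lambda_j+A^2/4)^{1/2}$, with $\gamma\ge\gamma_0$ and $A\ge2/\gamma$. Let $e\in\{\pm1\}$ satisfy $eu_i'(s)\ge-A\gamma^{1-2\eta}$, and assume $s\ge\gamma^{2\eta-1}$ if $e=-1$. Move from $s$ in the direction $e$, inside a compact interval where the solution is nonnegative. Then $u_i\ge A/2$ until one has crossed a barrier of $u_i$ with parameter at least $\gamma$, or has reached the end of the interval. This happens within distance $C\gamma^{\eta-1}\log\gamma$.
\end{lemma}

\begin{proof}
Integrate $(r^{N-1}u_i')'\ge-r^{N-1}f_i(u_i)u_i$. Within distance $\gamma^{\eta-1}$, and as long as $u_i\le2A$, we get
\[
u_i\ge A-CA\big(\gamma^{-\eta}+\gamma^{2\eta+p_i-4}\big)\ge A/2.
\]
So either this interval is a barrier, or $u_i$ reaches $2A$ with $eu_i'\ge0$. In the second case we start again with $2A$ in place of $A$. The procedure ends because $u_i$ is bounded. The total distance is at most
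\[
\sum_{m\ge0}(\lambda_j+4^{m-1}A^2)^{(\eta-1)/2}\le C\gamma^{\eta-1}\log\gamma.
\]
If $e=-1$ this is less than $s/2$, so the weights $r^{N-1}$ stay comparable.
\end{proof}

\begin{lemma}\label{lem: key}
At the midpoint of a barrier of $u_i$ with parameter $\gamma\ge\gamma_0$, we have $u_j+|u_j'|\le\exp(-\gamma^{\eta/2})$.
\end{lemma}

\begin{proof}
We use an iteration in the spirit of the doubling lemma of \cite{PQS}. Call the barrier $J$ \emph{good} if $f_j(u_j)\le\gamma^2/2$ on its middle half. In that case $\Delta u_j\ge\frac12\gamma^2u_j$ and $u_j\le\gamma^C$ there, and the conclusion follows from \eqref{decay}.

Suppose that $J$ is not good. Then $A:=u_j(s)\ge c\gamma^{2/(p_j-2)}$ at some $s$ in its middle half. By \eqref{eta}, the number $\tilde\gamma=(\lambda_i+A^2/4)^{1/2}$ satisfies $\tilde\gamma^{2\eta-1}\le1/\gamma\le|J|/4$. Apply Lemma \ref{lem: find} to $u_j$, in a direction with $eu_j'(s)\ge0$. We obtain a barrier $J'\subset J$ of $u_j$ with parameter $\gamma'\ge2\gamma$. Since $u_i\ge1/\gamma$ on $J'$, the first paragraph shows that $J'$ is not good. Repeating the argument, we find barriers inside $J$ which are not good and whose parameters tend to infinity. This contradicts the boundedness of $\mf u$ on $J$.
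\end{proof}

We say that $s\ge r_0$ is \emph{calm for $u_i$} if, with $A=u_i(s)$ and $\gamma=(\lambda_j+A^2/4)^{1/2}$,
\[
A\ge2\lambda_1^{-1/2},\qquad\gamma\ge\lambda_1^{1/2},\qquad|u_i'(s)|\le A\gamma^{1-2\eta}.
\]
Since $p<4$, the first two conditions hold whenever $f_i(A)\ge c\lambda_i$. In particular every peak $s\ge r_0$ is calm.

\begin{lemma}\label{lem: sep}
\begin{itemize}
\item[($i$)] If the solution is nonnegative and $u_i\ge\lambda_1^{-1/2}$ on $[x,y]$, and $u_j(y)\le\theta$, then $u_j$ has no peak in $[x,y]$.
\item[($ii$)] If the solution is nonnegative on $[0,\infty)$ and $s$ is calm for $u_i$, then $u_j(s)+|u_j'(s)|\le C\exp(-\gamma^{\eta/2})$. In particular $E(s)=E_i(s)+o(1)$.
\item[($iii$)] Let the solution be nonnegative on $[0,\infty)$, or on $[0,b]$ with $u_1(b)u_2(b)=0$. At every point $s$ of this interval with $u_i'(s)\ge0$, we have $u_i(s)^{p_i}\le C(E(s)^++\mathcal H)$. In particular $u_i^{p_i}\le C(E(0)^++\mathcal H)$ on the whole interval.
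\end{itemize}
\end{lemma}

\begin{proof}
($i$) To the right of a peak, $u_j\ge2\theta$ until a barrier of $u_j$ has been crossed. This barrier lies in $[x,y]$, and Lemma \ref{lem: key} contradicts $u_i\ge\lambda_1^{-1/2}$.

($ii$) Lemma \ref{lem: find} gives barriers of $u_i$ with midpoints $x<s<y\le2x$, and $u_i\ge A/2$ on $[x,y]$. The estimate holds at $x$ and $y$. By ($i$), it holds for $u_j$ on $[x,y]$. Then $u_j$ is subharmonic there, which gives the estimate for $u_j'$.

($iii$) We may assume that $A=u_i(s)$ satisfies $A^{p_i}\ge C\mathcal H$ with $C$ large. Moving to the right we reach $b$ or the midpoint of a barrier. At that point $u_i\ge A/2$ and $(1+\lambda_j)u_j^2\le1$. Hence $E(s)\ge F_i(u_i)-\frac12(\lambda_i+1)u_i^2-1\ge cA^{p_i}$.
\end{proof}

\subsection{Oscillation estimates}
Until Subsection \ref{sub: shoot}, solutions of \eqref{ode} are nonnegative on $[0,\infty)$. They are bounded, by Lemma \ref{lem: sep}($iii$).

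\begin{lemma}\label{lem: osc}
There is $\delta>0$ with the following properties. Let $J\subset[0,\infty)$ be an interval on which $E\ge-\delta$, and let $A>0$ be the value of $u_i$ at one of its endpoints.
\begin{itemize}
\item[($i$)] If $|J|=(\lambda_i+f_i(A))^{-1/2}$, then $\max_J|u_i-A|\ge\delta A$. Consequently $A^2\le C\lambda_i^{-1/2}\int_J(u_i')^2\,dr$.
\item[($ii$)] If $u_i$ is monotone on $J$ with minimum $A$, then $f_i(A)\le C|J|^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) Suppose that $|u_i-A|<\delta A$ on $J$. Test the equation with a radial bump function $\zeta\ge0$ of integral $1$, supported in the middle half of $J$. Since $\int\zeta\Delta u_i=\int(u_i-A)\Delta\zeta$,
\[
\Big|\lambda_i-f_i(A)+A^{-1}\int u_j^2u_i\zeta\Big|\le C\delta\big(\lambda_i+f_i(A)\big).
\]
For small $\delta$ this gives $f_i(A)\ge\lambda_i/2$. Then $|J|\ge c\ell_i(A)$, and every point of the middle half is the midpoint of a barrier with parameter $(\lambda_j+A^2/4)^{1/2}\ge\lambda_1^{1/2}$. By Lemma \ref{lem: key}, $f_i(A)=(1+O(\delta)+o(1))\lambda_i$. At some point of the middle half $|u_i'|\le4\delta A/|J|$. There $E\le-c\lambda_iA^2+o(1)<-\delta$ if $\delta$ is small, a contradiction.

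($ii$) By ($i$), starting from a value $B$, the function $u_i$ reaches $(1+\delta)B$ within distance $\ell_i(B)$, unless $J$ ends first. Hence $|J|\le\sum_{m\ge0}\ell_i((1+\delta)^mA)=C\ell_i(A)$.
\end{proof}

\begin{lemma}\label{lem: peaks}
Let $r_0\le x<y\le\min\{2x,1\}$, and let $E\ge h\ge1$ on $J=[x,y]$. The peaks in $J$ are nondegenerate maxima, and between two peaks of one component there is a peak of the other. If $|J|\ge Ch^{1/p-1/2}$, both components have a peak in the interior of $J$.
\end{lemma}

\begin{proof}
At a peak of $u_i$, Lemma \ref{lem: sep}($ii$) gives $E_i>0$. So $f_i(u_i)>p_i\lambda_i/2$ and $u_i''<0$. Suppose that $u_j$ has no peak between two peaks of $u_i$. Then $u_j$ and $u_j'$ are $o(1)$ at these two points, hence also between them. At the minimum of $u_i$ between them $E_i<0$, so $E\le o(1)$, a contradiction.

An interval of length $3d$ in $J$ without peaks contains one of length $d$ where both components are monotone. On the middle third of the latter, $u_i\le Cd^{-2/(p_i-2)}$ by Lemma \ref{lem: osc}($ii$). So at some point of that third, $|u_i'|\le Cd^{-p_i/(p_i-2)}$ for both $i$. Since $d\le1$ and $p\le q$, we get $h\le Cd^{-2p/(p-2)}$. If $|J|\ge Ch^{1/p-1/2}$, each open half of $J$ therefore contains a peak, and the first part applies.
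\end{proof}

Since $q<\min\{4,2^*\}$, we can fix $\kappa$ with $\max\{N/4,(N-2)/2\}<\kappa<N/q$. The Pohozaev function $P=r^NE+\kappa r^{N-1}\mf u\cdot\mf u'$ satisfies
\begin{equation}\label{poho}
\begin{split}
r^{1-N}P'&=\Big(\kappa-\frac{N-2}2\Big)|\mf u'|^2+\Big(2\kappa-\frac N2\Big)u_1^2u_2^2\\
&\qquad+\sum_i\Big((N-\kappa p_i)F_i(u_i)-\Big(\frac N2-\kappa\Big)\lambda_iu_i^2\Big)\\
&\ge(N-\kappa q)\sum_iF_i(u_i)-\frac N2\sum_i\lambda_iu_i^2.
\end{split}
\end{equation}

\begin{lemma}\label{lem: poho}
If $r\ge\lambda_1^{-1/2}$ and $E(r)\le\mathcal H$, then $\int_{B_r}u_1^p\le C\mathcal Hr^N$.
\end{lemma}

\begin{proof}
The last line of \eqref{poho} is at least $cu_1^p-C\mathcal H$. So $c\int_{B_r}u_1^p\le P(s)+C\mathcal Hr^N$ for $s\in[r,2r]$. Dividing by $s^{N-1}$ and integrating,
\[
cr^{2-N}\int_{B_r}u_1^p\le C\mathcal Hr^2+\frac\kappa2\sum_i\big(u_i(2r)^2-u_i(r)^2\big).
\]
If $u_i(2r)>u_i(r)$, then $u_i'\ge0$ at a maximum point of $u_i$ in $[r,2r]$. By Lemma \ref{lem: sep}($iii$), the sum is therefore at most $C\mathcal H^{2/p}=C\mathcal H/\lambda_1\le C\mathcal Hr^2$.
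\end{proof}

\subsection{Counting the layers}
Let $\psi:\R\to[0,1]$ be continuous, with $\psi=0$ on $(-\infty,-\delta]$ and $\psi=1$ on $[0,\infty)$. Define the truncated mass
\[
M=\int_{B_1}\psi(E)u_1^2+\int_{|x|>1}\min\{u_1,\delta_1e^{-|x|}\}^2,
\]
where $\delta_1>0$ is so small that the last term never exceeds $a_1^2/2$. We call a solution \emph{admissible} if $M\le a_1^2$. Convergence of solutions means convergence of $(\mf u(0),\lambda_1,\lambda_2)$. It implies local $\mathcal C^1$ convergence, so $M$ is continuous.

\begin{lemma}\label{lem: adm}
Fix $r_1\in(0,1]$. For admissible solutions with $\lambda_1$ large depending on $r_1$, we have $E(r_1)\le C(r_1)$ and
\begin{equation}\label{star}
u_1(r)^2\le C(r_1)\,r\lambda_1^{-1/2}\qquad\text{if $r\ge2r_1$ and $E(r)\ge-\delta$}.
\end{equation}
Moreover, $u_1(0)$ is bounded on every set of admissible solutions on which $\lambda_1$ is bounded.
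\end{lemma}

\begin{proof}
If $E(r_1)$ is too large, Lemma \ref{lem: peaks} gives a peak of $u_1$ in $[r_1/2,3r_1/4]$. By Lemma \ref{lem: find}, $[r_1/2,r_1]$ contains a barrier of $u_1$ with parameter $\gamma\ge\lambda_1^{1/2}$. Then $M\ge cr_1^{N-1}\gamma^{1+\eta}>a_1^2$, a contradiction. Estimate \eqref{star} follows from Lemma \ref{lem: osc}($i$), applied to the left of $r$, and from the formula for $E'$. Finally, Lemma \ref{lem: poho} bounds $u_1$ in $L^p(B_1)$ in terms of $\lambda_1$. Since $-\Delta u_1\le\mu_1u_1^{p-1}$ and $p<2^*$, this bounds $u_1(0)$.
\end{proof}

\begin{lemma}\label{lem: outer}
There are $R\ge3$ and $\eps_0>0$ such that every admissible solution satisfies $u_1(s),u_2(s)<\theta$ whenever $s\ge R-1$ and $E(s)\ge-\eps_0/s$.
\end{lemma}

\begin{proof}
Suppose first that $s$ is large and $u_1,u_2\le\theta$ on $[s/2,s]$, with equality at $s$ for one component. Both satisfy $\Delta u_i\ge cu_i$ on this interval. By \eqref{decay}, $E(3s/4)\le Ce^{-cs}$, and both components are at most $\theta/2$ at $s-C$. So $\int_{s-C}^s|\mf u'|^2\,dr\ge c$, and
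\begin{equation}\label{exit}
E(s)\le Ce^{-cs}-c/s\le-2\eps_0/s.
\end{equation}
This defines $\eps_0$.

If the lemma fails, there are admissible solutions with $\lambda_1\to\infty$ and points $s_n\to\infty$ such that $E(s_n)\ge-\eps_0/s_n$ and $\max_iu_i(s_n)\ge\theta$. On compact subsets of $(2,\infty)$ we have $-o(1)\le E\le C$. There $\lambda_1^{1/2}u_1$ and $u_1'$ tend to $0$ by \eqref{star} and \eqref{decay}, and $u_2$ is bounded by Lemma \ref{lem: osc}($i$). So along a subsequence, $u_2$ converges locally in $\mathcal C^1$ to a solution $v\ge0$ of the uncoupled equation with $E_2\ge0$.

The function $v$ is bounded and has no positive local minimum. It therefore tends to an equilibrium with $E_2\ge0$, that is, to $0$. Fix $R_1$ with $v<\theta$ on $[R_1,\infty)$. The first point $s_n'>R_1$ where $\max_iu_i=\theta$ satisfies $s_n'\le s_n$ and $s_n'\to\infty$. By \eqref{exit}, $E(s_n)\le E(s_n')\le-2\eps_0/s_n$, a contradiction.
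\end{proof}

Put $\eps_1=\min\{\delta,\eps_0/R\}$ and
\[
\Omega_1=\{r\ge0:u_1>\theta\},\qquad\Omega_2=\{r\ge0:u_2>\theta,\ \lambda_1u_1^2<1\}.
\]

\begin{lemma}\label{lem: trap}
If $s\ge1$, $s\in\Omega_2$ and $E(s)\le-\eps_1$, then $\Omega_1\cap[s,\infty)=\emptyset$.
\end{lemma}

\begin{proof}
Since $E(s)\le0$ and $\lambda_1u_1(s)^2<1$, we have $u_2(s)+|u_2'(s)|\le C$. So $s$ is calm for $u_2$. At any point where $E_2\le-\eps_1/2$ we have $c\le u_2\le C$ and $|u_2'|\le C$, so such points of $[s,\infty)$ are calm too. At every calm point of $[s,\infty)$, $E_2=E+o(1)<-\eps_1/2$. By connectedness all of $[s,\infty)$ is calm for $u_2$, and Lemma \ref{lem: sep}($ii$) applies.
\end{proof}

For an admissible solution, let $\mathcal N$ be the largest $n\ge0$ for which there are points
\begin{equation}\label{chain}
s_1<t_1<\dots<s_n<t_n,\qquad s_l\in\Omega_2,\quad t_l\in\Omega_1,\quad s_n<R.
\end{equation}
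It is bounded in terms of $\max_{[0,R]}|u_1'|$. By Lemmas \ref{lem: outer} and \ref{lem: trap}, \eqref{chain} implies $s_n<R-1$. We call an admissible solution \emph{terminal} if $E\ge0$ everywhere and $\Omega_1\cap[s,\infty)=\emptyset$ for some $s\in\Omega_2$.

\begin{lemma}\label{lem: jump}
On the set of admissible solutions, $\mathcal N$ is continuous at every solution which is not terminal.
\end{lemma}

\begin{proof}
The conditions \eqref{chain} are open, so $\mathcal N$ is lower semicontinuous. Suppose that $\mf u^m\to\mf u$ and $\mathcal N(\mf u^m)\ge n:=\mathcal N(\mf u)+1$. We show that $\mf u$ is terminal. Along a subsequence the points \eqref{chain} converge to $s_1<t_1<\dots<s_n<t_n\le\infty$, with $s_n\le R-1$. The finite limits satisfy the non-strict versions of the inequalities defining $\Omega_1,\Omega_2$.

We claim that they can be moved slightly into $\Omega_1$ and $\Omega_2$. For $t_l$ this holds because $\theta$ is not a local maximum value. For the same reason, $s_l$ lies in the closure of a component $I$ of $\{u_2>\theta\}$. The interval $I$ contains a barrier of $u_2$ with parameter at least $\lambda_1^{1/2}$. This is clear if $I$ is unbounded, and otherwise follows from Lemma \ref{lem: find} at a peak in $I$. The midpoint $x$ of the barrier belongs to $\Omega_2$. By Lemma \ref{lem: sep}($i$), $u_1$ has no peak between $s_l$ and $x$. So all points strictly between them belong to $\Omega_2$, and the claim follows.

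Since $\mathcal N(\mf u)<n$, we must have $t_n=\infty$ and $\Omega_1\cap[s_n,\infty)=\emptyset$, where now $s_n\in\Omega_2$. By \eqref{decay}, $u_1,u_1'\to0$ at infinity. Suppose that $E<-\eps_1$ for large $r$. Then $u_2>\theta$ at arbitrarily large radii, since otherwise $E\to0$ by \eqref{decay}. So some $s\ge1$ satisfies the assumptions of Lemma \ref{lem: trap} for all $\mf u^m$ with $m$ large. This contradicts $t_n=\infty$.

Hence $E\ge-\eps_1\ge-\delta$ everywhere, and $\int_1^\infty|\mf u'|^2\,dr/r<\infty$. By Lemma \ref{lem: osc}($i$), also $\int_1^\infty|\mf u|^2\,dr/r<\infty$. So $E\to0$ along a sequence of radii tending to infinity, and $E\ge0$ by monotonicity.
\end{proof}

\begin{lemma}\label{lem: large}
If $M=a_1^2$ and $\lambda_1\to\infty$, then $\mathcal N\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal N$ stays bounded. The peaks of $u_i$ beyond $r_0$ belong to $\Omega_i$. Applying Lemma \ref{lem: peaks} to $2\mathcal N+2$ equal parts of $[r/2,r]$, we find
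\[
E(r)\le Cr^{-2p/(p-2)}\qquad\text{for }2r_0\le r\le1.
\]
In particular $E(3r_0)\le\mathcal H$. By Lemma \ref{lem: poho}, H\"older's inequality and \eqref{eta},
\[
\int_{B_{3r_0}}u_1^2\le C\lambda_1^{2/(p-2)}r_0^N\to0.
\]
Let $\tau\in[3r_0,1]$ satisfy $E(\tau)\ge-\delta$. We integrate the estimate in Lemma \ref{lem: osc}($i$), and use the formula for $E'$ on dyadic intervals:
\[
\int_{3r_0}^\tau u_1^2r^{N-1}\,dr\le\frac C{\lambda_1}\int_{2r_0}^\tau(u_1')^2r^{N-1}\,dr\le\frac C{\lambda_1}r_0^{N-\frac{2p}{p-2}}\le C\lambda_1^{\frac2{p-2}-\frac N2}\to0.
\]
So $M\le a_1^2/2+o(1)$, a contradiction.
\end{proof}

\subsection{The masses of terminal solutions}
By Lemma \ref{lem: outer} and \eqref{decay}, terminal solutions satisfy
\begin{equation}\label{tail}
|\mf u(r)|+|\mf u'(r)|\le Ce^{-cr}\qquad\text{for }r\ge R.
\end{equation}
Using also \eqref{star}, for each fixed $r_1>0$ and large $\lambda_1$ we have $u_1<\theta$ on $[r_1,\infty)$. Hence
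\begin{equation}\label{tail1}
u_1(r)\le Ce^{-c\sqrt{\lambda_1}(r-r_1)}\qquad\text{for }r\ge r_1.
\end{equation}
With $r_1=1/2$ this shows that $M=\|u_1\|_2^2$ for terminal solutions.

By \cite{Kw}, the equation $-\Delta v+\nu v=\mu_2v^{q-1}$ has exactly one positive radial solution vanishing at infinity. Its mass is $m(\nu)=m(1)\nu^{2/(q-2)-N/2}$, which decreases from $\infty$ to $0$.

\begin{proposition}\label{prop: mass}
There is $c_0\in(0,1)$, independent of $\nu_0,\nu_1$, such that terminal solutions with $M=a_1^2$ satisfy
\[
m(\lambda_2)-o(1)\le\|u_2\|_2^2\le m(\lambda_2)+(1-c_0)a_2^2+o(1).
\]
\end{proposition}

\begin{proof}
Consider a sequence with $\lambda_1\to\infty$ and $\lambda_2\to\nu$. By \eqref{tail}, $\|u_2\|_2^2\le C+C\|u_2\|_q^2$. So integrating \eqref{poho} gives, for large $\lambda_1$,
\begin{equation}\label{global}
\int F_1(u_1)+F_2(u_2)\le C_1\lambda_1a_1^2,
\end{equation}
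with $C_1$ independent of $\nu_0,\nu_1$. By H\"older's inequality and \eqref{eta}, $\int_{B_{4r_0}}|\mf u|^2\to0$.

Let $t_*$ be the last peak of $u_1$. By \eqref{tail1}, $t_*\to0$. By Lemma \ref{lem: osc}($ii$), $u_1^2\le Cr^{-4/(p-2)}$ for $r>2t_*$. Since $4/(p-2)<N$, this and \eqref{tail1} give $\int_{|x|>2t_*}u_1^2\to0$. As $\|u_1\|_2=a_1$, it follows that $t_*\ge2r_0$.

\emph{The outer region.} We have $u_2(t_*)=o(1)$, and $\Omega_2$ meets $(t_*,\infty)$. So the maximum $B$ of $u_2$ on $[t_*,\infty)$ is attained at a peak $s_*\in(t_*,R)$. Beyond $s_*$ the function $u_1$ decreases. By Lemma \ref{lem: sep}($ii$) and \eqref{tail1}, $P(s_*)\ge-o(1)$ and $\lambda_1\int_{|x|>s_*}u_1^2\to0$. Integrating \eqref{poho} over $(s_*,\infty)$ and using \eqref{tail}, we get $\int_{|x|>s_*}u_2^q\le C$.

Since $B$ is the maximum, $u_2\ge B/2$ on $[s_*,s_*+c\ell_2(B)]$. Hence $B^q\ell_2(B)^N\le C$, and $B\le C$ because $q<2^*$. So along a subsequence, $u_2$ converges on $(0,\infty)$ to a bounded, nonzero, decaying solution of the uncoupled equation. The singularity at the origin is removable. By dominated convergence,
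\[
\int_{|x|>t_*}u_2^2\to m(\nu).
\]

\emph{Pairing the layers.} Let $\rho\to\infty$ so slowly that $\rho\,t_*^{N-4/(p-2)}\to0$, and put
\[
T=\{r\in(4r_0,t_*):u_2(r)^q>\rho\,r^{-2p/(p-2)}\}.
\]
On the rest of $(4r_0,t_*)$ we have $u_2^2\le\rho r^{-4/(p-2)}$, so the mass there is $o(1)$. It remains to show that $\int_{|x|\in T}u_2^2\le(1-c_0)a_2^2+o(1)$.

The \emph{basin} $I_s$ of a nondegenerate peak $s$ is the largest interval around it containing no other critical point of that component. Let $r\in T$, and exclude the countably many strict local minima. Moving uphill from $r$, we reach a first peak $s$ of $u_2$. Since $p\le q$, we have $\ell_2(u_2(r))=o(r)$. So $|r-s|=o(r)$ by Lemma \ref{lem: osc}($ii$). With $A_s=u_2(s)$ and $h=E(s)$,
\[
h=(1+o(1))F_2(A_s)\ge c\rho s^{-2p/(p-2)}.
\]
By Lemma \ref{lem: peaks}, $s$ is nondegenerate, and the last peak $t$ of $u_1$ before $s$ satisfies $s-t\le Ch^{1/p-1/2}=o(s)$. By the same lemma, the map $s\mapsto t$ is injective on the peaks so obtained. Put $A_t=u_1(t)$. From $E(t)\ge E(s)$ we get
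\begin{equation}\label{compare}
F_1(A_t)\Big(1-\frac{p\lambda_1}{2f_1(A_t)}\Big)\ge(1-o(1))F_2(A_s).
\end{equation}
In particular $\ell_1(A_t)=o(t)$. All these $o(1)$ are uniform over the pairs $(s,t)$.

\emph{The mass of a layer.} Let $z\in\{s,t\}$ be one of these peaks, let $u_i$ be its component, and put $w(y)=u_i(z+\ell_i(A_z)y)/A_z$. Fix $\eps>0$. For bounded $y$ and large $\lambda_1$, points where $\eps\le w\le2$ and $|w'|\le2$ are calm, by \eqref{eta}. There the coupling is negligible, by Lemma \ref{lem: sep}($ii$). The first order term is negligible because $\ell_i(A_z)=o(z)$. So along any sequence of such peaks, a subsequence of the functions $w$ converges to the solution of
\[
W''=\omega W-W^{p_i-1},\qquad W(0)=1,\quad W'(0)=0,
\]
locally in $\mathcal C^2$ on the maximal interval around $0$ where $W>0$. Here $\omega=0$ if $i=2$, and $0\le\omega\le2/p$ if $i=1$, by \eqref{compare}. We have $(W')^2=\frac2{p_i}(1-W^{p_i})-\omega(1-W^2)$. So $W$ decreases to $0$ on both sides, and on that interval
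\[
\int W^2\,dy\ge b(p_i):=2\int_0^1\frac{\tau^2\,d\tau}{\sqrt{(2/p_i)(1-\tau^{p_i})}},
\]
with equality if $\omega=0$. On the rescaled basin, $w$ is monotone on each side of $0$, and $w\le\min\{1,C|y|^{-2/(p_i-2)}\}$ by Lemma \ref{lem: osc}($ii$). So dominated convergence applies. Put
\[
m_z=|\pa B_z|\,b(p_i)A_z^2\ell_i(A_z)=|\pa B_z|\,b(p_i)\mu_i^{-3/p_i}\big(p_iF_i(A_z)\big)^{3/p_i-1/2}.
\]
We obtain, uniformly over the pairs,
\begin{gather*}
\int_{|x|\in T\cap I_s}u_2^2\le(1+o(1))m_s,\qquad\int_{|x|\in I_t}u_1^2\ge(1-o(1))m_t,\\
\int_{|x|\in I_t}F_1(u_1)\ge c(p)f_1(A_t)m_t.
\end{gather*}
The basins $I_t$ are disjoint. By \eqref{global}, for some $C_2\ge p$ independent of $\nu_0,\nu_1$,
\begin{equation}\label{sums}
\sum m_t\le a_1^2+o(1),\qquad\sum f_1(A_t)m_t\le C_2\lambda_1a_1^2.
\end{equation}

If $q>p$, then \eqref{compare} gives $m_s\le Ch^{3/q-3/p}m_t=o(m_t)$, and we are done. If $q=p$, then \eqref{label} and \eqref{compare} give
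\[
m_s\le(1+o(1))\frac{a_2^2}{a_1^2}\Big(1-\frac{p\lambda_1}{2f_1(A_t)}\Big)^{3/p-1/2}m_t.
\]
Define $c_0$ by $1-2c_0=(1-p/(4C_2))^{3/p-1/2}$. The power of the bracket is at most $1-2c_0$ unless $f_1(A_t)>2C_2\lambda_1$. By \eqref{sums}, these exceptional peaks contribute at most $a_1^2/2$ to $\sum m_t$. Hence $\sum m_s\le(1-c_0)a_2^2+o(1)$.
\end{proof}

\subsection{The shooting argument}\label{sub: shoot}
We use the following form of the Poincar\'e-Miranda theorem.

\begin{lemma}\label{lem: top}
Let $X_0\subset\R^4$ be a compact box with pairs of opposite faces $Q_l^\pm$. Suppose that for $l=1,\dots,4$ we have closed sets $X_l^\pm$ with $X_{l-1}=X_l^-\cup X_l^+$ and $X_{l-1}\cap Q_l^\pm\subset X_l^\pm$, and that $X_l=X_l^-\cap X_l^+$. Then $X_4\ne\emptyset$.
\end{lemma}

\begin{proof}
The function $\operatorname{dist}(\cdot,X_l^-\cup Q_l^-)-\operatorname{dist}(\cdot,X_l^+\cup Q_l^+)$ is nonpositive on $Q_l^-$ and nonnegative on $Q_l^+$. So the four functions have a common zero. If this point lies in $X_{l-1}$, one of the two distances vanishes. Then both do, and the point lies in $X_l$.
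\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: many}]
Choose $\nu_0<\nu_1$ with $m(\nu_0)>a_2^2$ and $m(\nu_1)<c_0a_2^2$. Let $\Lambda$ be any sufficiently large number. By Lemma \ref{lem: adm} there is $\alpha_0$, with $f_1(\alpha_0)>\Lambda$, such that admissible solutions with $\lambda_1=\Lambda$ have $u_1(0)<\alpha_0$. For $\alpha_1>\alpha_0$ to be chosen, let
\[
X_0=[-1,1]\times[0,1]\times[\alpha_0,\alpha_1]\times[\nu_0,\nu_1].
\]
To $(\sigma,t,\alpha,\lambda_2)\in X_0$ we associate the maximal solution of \eqref{ode} with
\[
u_1(0)=\alpha,\qquad u_2(0)=\sigma,\qquad\lambda_1=\Lambda+t(f_1(\alpha)-\Lambda).
\]

\emph{Positivity.} Let $Z\subset X_0$ be the relatively open set where some component takes a negative value. It contains the face $\sigma=-1$. Suppose that it meets the face $\sigma=1$. Apply Lemma \ref{lem: find} to $u_1$ on $[0,b]$, where $b$ is the first zero of $u_1u_2$. With Lemma \ref{lem: key}, we get $y\le b$ such that $u_1\ge\alpha/2$ on $[0,y]$ and $u_2(y)\le\theta$. The maximum of $u_2$ on $[0,y]$ is then a peak, against Lemma \ref{lem: sep}($i$). So we can take $X_1^-=\overline Z$ and $X_1^+=X_0\setminus Z$.

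The solutions in $X_1$ are nonnegative, and we claim that they are global. If $\sigma=0$, then $u_2\equiv0$ and the monotonicity of $E$ bounds $u_1$. If $\sigma>0$, both components are positive on the maximal interval. The solution is a limit of solutions in $Z$, which by Lemma \ref{lem: sep}($iii$) are uniformly bounded up to their first zero. So it is bounded, hence global.

\emph{The first mass.} On $X_1\cap\{t=0\}$ we have $M>a_1^2$, by the choice of $\alpha_0$. On $X_1\cap\{t=1\}$ we have
\[
E(0)\le-\Big(\frac12-\frac1p\Big)\lambda_1\alpha^2+F_2(1)<-\delta,
\]
so $M\le a_1^2/2$. We split $X_1$ into $\{M\ge a_1^2\}$ and $\{M\le a_1^2\}$. Thus $X_2=X_1\cap\{M=a_1^2\}$.

\emph{Decay.} By Lemma \ref{lem: sep}($iii$), the solutions in $X_2\cap\{\alpha=\alpha_0\}$ are bounded in $\mathcal C^1([0,R])$. So they satisfy $\mathcal N\le n_0$, with $n_0$ independent of $\alpha_1$. By Lemmas \ref{lem: adm} and \ref{lem: large}, we can fix $\alpha_1$ such that $\mathcal N>n_0$ on $X_2\cap\{\alpha=\alpha_1\}$. Let $X_3^-$ and $X_3^+$ be the closures of $X_2\cap\{\mathcal N\le n_0\}$ and $X_2\cap\{\mathcal N>n_0\}$. By Lemma \ref{lem: jump}, all solutions in $X_3$ are terminal. They are positive, belong to $H^1$, and satisfy $\|u_1\|_2=a_1$.

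\emph{The second mass.} By \eqref{tail}, $\|u_2\|_2$ is continuous on $X_3$. By Proposition \ref{prop: mass}, it is larger than $a_2$ if $\lambda_2=\nu_0$, and smaller than $a_2$ if $\lambda_2=\nu_1$. We split $X_3$ into $\{\|u_2\|_2\ge a_2\}$ and $\{\|u_2\|_2\le a_2\}$.

Lemma \ref{lem: top} now gives a positive radial solution of \eqref{P} with $\lambda_1\ge\Lambda$ and $\lambda_2\in[\nu_0,\nu_1]$. Since $\Lambda$ is arbitrarily large, the theorem follows.
\end{proof}

\section{Nonexistence results}\label{sec: non}

Every positive radial solution of \eqref{P} vanishes at infinity and has $\lambda_1,\lambda_2\ge0$. Indeed, if $\lambda_i<0$ then $-\Delta u_i\ge cu_i$ outside a ball, which is impossible for a positive function.

To prove Theorem \ref{thm: non} we need an estimate valid for all positive solutions, with no bound on the energy or on the Morse index. It comes from a generalized Pohozaev function of the kind used in \cite{SW}.

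\begin{lemma}\label{lem: universal}
Let $p>2$ and $1/p<a<1/2$. There are $\eta,C>0$ with the following property. Let $0<2r\le R$, and let $w>0$ solve
\[
w''+\frac{N-1}sw'=(V+U-w^{p-2})w\qquad\text{for }s\in[r,R],
\]
where $V\ge0$, $sV'\ge-\eta V$ and $0\le s^2U\le\eta$. Put
\[
\Pi=s\Big(\frac12(w')^2-\frac12Vw^2+\frac{w^p}p\Big)+aww'+\frac{a(N-1)}{2s}w^2.
\]
Then $\int_{2r}^Rw^p\,ds\le C\big(r^{-(p+2)/(p-2)}+\Pi(R)^-\big)$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. A computation gives
\begin{multline*}
\Pi'=-\Big(N-\frac32-a\Big)(w')^2-\Big(\Big(\frac12-a\Big)V+\frac s2V'\Big)w^2-\Big(a-\frac1p\Big)w^p\\
-\frac{a(N-1)}{2s^2}w^2+U(sww'+aw^2).
\end{multline*}
So $\Pi'\le-(a-1/p)w^p$ for small $\eta$, and it suffices to bound $\Pi(2)$ from above. Suppose that $\Pi(2)=h^p$ with $h>0$, and let $\phi=\log(w/h)$. Eliminating $V$ from $\Pi$ by means of the equation, we find on $[1,2]$
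\begin{align*}
-\phi''-\frac{N-1-2a}s\phi'+U+\frac{a(N-1)}{s^2}&=\frac{2\Pi}{sw^2}+\Big(1-\frac2p\Big)w^{p-2}\\
&\ge ch^{p-2}\big(e^{-2\phi}+e^{(p-2)\phi}\big)\ge ch^{p-2}(1+\phi^2).
\end{align*}
Multiply by $\zeta^4$, for a fixed nonzero $\zeta\in\mathcal C_c^\infty(1,2)$, and integrate by parts:
\[
ch^{p-2}\int_1^2(1+\phi^2)\zeta^4\,ds\le C+C\int_1^2|\phi|\zeta^2\,ds\le C\int_1^2(1+\phi^2)\zeta^4\,ds.
\]
Hence $h\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: non}]
Write $p=p_1$ and $q=p_2$. For $\sigma>0$ define $c_i$ by $\mu_ic_i^{p_i-2}=\sigma^2$, and take $a_i^2=c_i^2\sigma^{-N}$. The substitution $u_1=c_1u(\sigma\,\cdot)$, $u_2=c_2v(\sigma\,\cdot)$ turns \eqref{P} into
\begin{equation}\label{scaled}
\begin{gathered}
-\Delta u+(\lambda+Kv^2)u=u^{p-1},\qquad-\Delta v+(\nu+\eps u^2)v=v^{q-1},\\
\|u\|_2=\|v\|_2=1,
\end{gathered}
\end{equation}
with $\lambda,\nu\ge0$, $K=|\beta|c_2^2/\sigma^2$ and $\eps=|\beta|c_1^2/\sigma^2$. Since $p\ne q$, every pair $K,\eps>0$ arises in this way. Suppose by contradiction that \eqref{scaled} has positive radial solutions along a sequence with $K\to\infty$ and $\eps\to0$. We show that $\|u\|_2\to0$.

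\emph{The tail of $u$.} For $r>0$ let $w(s)=r^{2/(p-2)}u(rs)$, and take norms on $(1/2,2)$. Then $-\Delta w\le w^{p-1}$ and $\|w\|_2^2\le Cr^{4/(p-2)-N}$. For a cutoff function $\zeta$ with $\zeta(1)=1$,
\[
\|(\zeta w)'\|_2^2\le C\|w\|_2^2+C\|w^{p-2}\|_1\|\zeta w\|_\infty^2,\qquad\|\zeta w\|_\infty^2\le2\|\zeta w\|_2\|(\zeta w)'\|_2.
\]
Since $p<4$, this gives $w(1)\le C(r_1)\|w\|_2$ for $r\ge r_1>0$. So $u$ is uniformly bounded away from the origin, and $r^2u^{p-2}\to0$ uniformly as $r\to\infty$.

As $N\ge5$, we can fix $\tau\in(N/2,N-2)$. Put $c_\tau=\tau(N-2-\tau)<(N-2)^2/4$. Choose $R_1$ and $C$, uniformly along the sequence, such that $r^2u^{p-2}\le c_\tau$ for $r\ge R_1$ and $z=u-Cr^{-\tau}$ is negative at $R_1$. Then $-\Delta z\le c_\tau r^{-2}z$ for $r>R_1$. Testing with $z^+$ and using Hardy's inequality, we get
\begin{equation}\label{utail}
u\le Cr^{-\tau}\qquad\text{for }r\ge R_1.
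\end{equation}

\emph{The limit of $v$.} Since $q<\bar p$, \eqref{GN} shows that $\nu$ is bounded and that $v$ is bounded in $H^1$. Being a subsolution, $v$ is also bounded in $L^\infty$. By \eqref{utail}, Lemma \ref{lem: universal} applies to $v$ for $r\ge R_1$, with $V=\nu$ and $U=\eps u^2$. Let $R\to\infty$ along radii with $\Pi(R)\to0$. By H\"older's inequality,
\[
\int_{2r<|x|<4r}v^2\le Cr^{N-4/(q-2)},
\]
and the exponent is negative. So along a subsequence $v\to\bar v$ in $L^2$ and locally uniformly on $(0,\infty)$, with $\|\bar v\|_2=1$. Since $\eps u^2v\to0$ in $L^1$, the limit solves the uncoupled equation. Hence $\bar v>0$.

\emph{Compact annuli.} Test the first equation with $\zeta^2u$, where $\zeta\in\mathcal C_c^\infty(\R^N\setminus\{0\})$. For every compact annulus $A\subset\R^N\setminus\{0\}$ we obtain
\begin{equation}\label{annuli}
\int_A(\lambda+Kv^2)u^2\le C(A).
\end{equation}
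Since $K\to\infty$ and $\bar v>0$, it follows that $\int_Au^2\to0$.

\emph{The origin.} The function $y=-v'/v$ satisfies $y(0)=0$, and $y'\le y^2+C$ wherever $y\ge0$. So $y\le Cs$ on a fixed interval $[0,r_2]$. After decreasing $r_2$, the potential $V=\lambda+Kv^2$ satisfies $sV'\ge-\eta V$ there. By \eqref{annuli}, $Vu^2\le C$ at some $R\in[r_2/2,r_2]$. The function $\Pi$ associated with $u$ thus satisfies $\Pi(R)\ge-C$. Lemma \ref{lem: universal} with $U=0$ and H\"older's inequality on dyadic annuli give
\[
\int_{B_r}u^2\le Cr^{N-4/(p-2)}\qquad\text{for }r\le r_2/2,
\]
and now the exponent is positive. Together with \eqref{utail} and \eqref{annuli}, this shows that $\|u\|_2\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume ($ii$). If $N\le4$, or if $p_1,p_2<\bar p$, then ($i$) follows from Theorem \ref{thm: low}. If $N\ge5$ and $p_1,p_2>\bar p$, it follows from Theorem \ref{thm: many}, because $2^*<4$.

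Assume that ($ii$) fails. If $p_i=\bar p$ for some $i$, then $\lambda_i\ge0$ and \eqref{GN} give
\[
\|\nabla u_i\|_2^2\le\mu_i\|u_i\|_{\bar p}^{\bar p}\le C\mu_ia_i^{4/N}\|\nabla u_i\|_2^2
\]
for every positive radial solution. So none exists when $a_i$ is small. Otherwise $N\ge5$ and the exponents lie on opposite sides of $\bar p$, and Theorem \ref{thm: non} applies.
\end{proof}

\end{document}
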